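# A short homological proof of the sharp period bounds for surface homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chas proved that a homeomorphism of a compact orientable surface of genus $g\ge2$ has a periodic point of period at most $4g+2$ if it preserves orientation, and at most $4g+4(-1)^g$ if it reverses orientation. She also proved that these bounds are attained once the number of boundary components reaches an explicit threshold. Her proof uses the Nielsen–Thurston classification. We derive the bounds from the Lefschetz fixed point theorem and two elementary lemmas on palindromic polynomials, and we write down extremal maps explicitly. The argument also determines exactly when the bounds are attained, and proves a conjecture of Chas on Lefschetz numbers.

## 1. Introduction

Let $\Sigma_{g,b}$ be the compact connected oriented surface of genus $g$ with $b$ boundary circles, and put $\Sigma_g=\Sigma_{g,0}$. For a homeomorphism $f$ of $\Sigma_{g,b}$, let $m(f)$ be the least $j\ge1$ such that $f^j$ has a fixed point, or $\infty$ if there is none. The *sign* $\varepsilon$ of $f$ is $+1$ if $f$ preserves orientation and $-1$ otherwise.

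For $g\ge2$, define an even integer $N$ and a set $E$ by the following table. The number $s$ is the sum of the elements of $E$.

| Case | $N$ | $E$ | $s$ | $s+N$ |
|---|---|---|---|---|
| I: $\varepsilon=+1$ | $4g+2$ | $\{1,2,2g+1\}$ | $2g+4$ | $6g+6$ |
| II: $\varepsilon=-1$, $g$ even | $4g+4$ | $\{4,2g+2\}$ | $2g+6$ | $6g+10$ |
| III: $\varepsilon=-1$, $g$ odd | $4g-4$ | $\{2g-2\}$ | $2g-2$ | $6g-6$ |

**Theorem.** *Let $g\ge2$, $b\ge0$ and $\varepsilon=\pm1$.*

*(a) Every homeomorphism $f$ of $\Sigma_{g,b}$ of sign $\varepsilon$ satisfies $m(f)\le N$.*

*(b) There is one with $m(f)=N$ if and only if $b=s$ or $b\ge s+N$.*

### Previous results

For closed surfaces of genus $g\ge2$, the largest value of $m(f)$ is $2g-2$, except for orientation-reversing maps in genus two, where it is $4$. This is due to Nielsen [N], Wang [W2] and Dicks–Llibre [DL]. For $b\ge1$, Fuller's theorem [F] gives $m(f)\le 2g+b-1$, which Chas improved to $2g+b-2$.

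The main result of Chas's thesis [C, Theorems H and I] is the sharp bound independent of $b$. It consists of part (a) and the attainment of $N$ for all $b\ge s+N$. She also obtained equality for $b=s$, and computed the largest value of $m(f)$ for every $b$ when $g=2$. Wu and Zhao [WZ] later proved the weaker uniform bound $24g-24$.

Chas's is the only proof of the sharp bounds that I know. It uses:

- the Nielsen–Thurston classification and the Jiang–Guo standard form [JG];
- indices of Nielsen fixed point classes;
- the Euler–Poincaré formula for singular foliations;
- the bounds of Wiman [Wi] and Wang [W1] on the orders of periodic maps.

These are followed by a long case analysis of pseudo-Anosov and reducible maps. Her examples use the theory of planar discontinuous groups.

### What is new

The main contribution is the proof. Beyond the basic topology of surfaces, it quotes only the Lefschetz fixed point theorem. It uses none of the tools listed above and no local fixed point indices. The orientation-reversing cases follow from the same two lemmas as the orientation-preserving case, by the substitution $u=t^2$.

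The proof also gives two statements that [C] establishes only for $g=2$. One is the "only if" in (b), which shows that Chas's thresholds are optimal. The other is the conjecture in [C, §9.1], proved in Section 5. That section is not needed for the Theorem.

Some ideas are borrowed. Combining Lefschetz numbers with the symmetry of the characteristic polynomial goes back to Nielsen [N]. Formula (1) below imitates the Riemann–Roch expression for the zeta function of a curve over a finite field. The examples start from periodic maps of the maximal orders found by Wiman and Wang, and use Chas's device of twisting an invariant annulus to make room for more holes.

## 2. Two lemmas on palindromic polynomials

A polynomial $Q$ of degree $q$ is *palindromic* if $t^qQ(1/t)=Q(t)$. Products of palindromic polynomials are palindromic. For a finite multiset $D$ of positive integers, put
$$\Pi_D(t)=\prod_{d\in D}(1-t^d).$$
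The power series $1/\Pi_D=\prod_{d\in D}(1+t^d+t^{2d}+\cdots)$ has nonnegative coefficients. If $D$ is nonempty, its first nonconstant term has degree $\min D$. All multisets below are finite, and all congruences are in $\mathbb Z[[t]]$.

**Lemma 1.** *Let $Q\in\mathbb Z[t]$ be palindromic of degree $q$, where $1\le q<n$. Let $D$ be a multiset of positive integers less than $n$ such that $Q\,\Pi_D\equiv1 \pmod{t^n}$. Then $D$ consists of a single element $c$, and*
$$Q\,\Pi_D=1-t^{q+c},\qquad n\le q+c\le 2q.$$

*Proof.* We have $Q\equiv1/\Pi_D \pmod{t^n}$ and $1\le q<n$. So $D$ is nonempty and $c=\min D$ satisfies $c\le q$. Remove one copy of $c$ from $D$ to get $D'$, and put
$$W=(1-t^c)Q=\sum_j w_jt^j.$$
Then
$$W\equiv 1/\Pi_{D'}\pmod{t^n},\qquad w_j=-w_{q+c-j}.$$
The congruence gives $w_j\ge0$ for $j\le q$, and $w_j=0$ for $0<j<c$. By antisymmetry, $w_j=0$ for $q<j<q+c$. Thus $w_j\ge0$ throughout the range $0<j<q+c$, and antisymmetry forces all these coefficients to vanish. Hence $W=1-t^{q+c}$.

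Since $W$ has no negative coefficient in degree less than $n$, we get $n\le q+c$. Therefore $1/\Pi_{D'}\equiv1\pmod{t^n}$, and $D'$ is empty. ∎

**Lemma 2.** *Let $g\ge1$, let $P\in\mathbb Z[t]$ be palindromic of degree $2g$, and suppose that $Z=P/(1-t)^2$ is not equal to $1$. Let $D$ be a multiset of positive integers less than $4g+2$ such that $Z\,\Pi_D\equiv1\pmod{t^{4g+2}}$. Then*
$$D=\{1,2,2g+1\},\qquad Z\,\Pi_D=1-t^{4g+2}.$$

*Proof.* Write $P=\sum p_jt^j$, $Z=\sum z_jt^j$ and $h=P(1)$. Set $z_j=0$ for $j<0$. The congruence gives $p_0=1$, and $z_j\ge0$ for $j<4g+2$.

*Step 1: $D$ has two elements that are at most $g+1$.* Since $p_j=p_{2g-j}$, we have $P-ht^g=\sum_{j=0}^{g-1}p_jt^j(1-t^{g-j})^2$. Hence
$$Z=S+\frac{h\,t^g}{(1-t)^2},\qquad S=\sum_{j=0}^{g-1}p_jt^j\,(1+t+\dots+t^{g-j-1})^2, \tag{1}$$
and $S$ is palindromic of degree $2g-2$.

If $h=0$, then $Z=S$ is nonconstant and Lemma 1 gives $4g+2\le4g-4$, which is absurd. By (1) we have $gh=z_{2g-1}\ge0$, so $h\ge1$. Now (1) and the symmetry of $S$ give
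$$z_{g+1}=z_{g-3}+2h\ge2.$$
This is the coefficient of $t^{g+1}$ in $1/\Pi_D$. So at least two elements of $D$, counted with multiplicity, are at most $g+1$.

*Step 2: apply Lemma 1.* Let $\alpha\le\beta$ be the two smallest elements of $D$. The polynomial
$$Q=P\cdot\frac{1-t^\alpha}{1-t}\cdot\frac{1-t^\beta}{1-t}$$
is palindromic of degree $q=2g-2+\alpha+\beta$, and $2\le q\le4g$. Apply Lemma 1 to $Q$ and the rest of $D$, with $n=4g+2$. We find that $D=\{\alpha,\beta,\gamma\}$ with $\gamma\ge\beta$, and
$$P\,(1-t^\alpha)(1-t^\beta)(1-t^\gamma)=(1-t)^2(1-t^M), \tag{2}$$
where
$$M=2g-2+\alpha+\beta+\gamma,\qquad 4g+2\le M\le2q.$$
In particular $q>2g$, so $\beta\ge2$.

*Step 3: compare roots.* Every root of the right side of (2), other than $1$, is a simple root and an $M$th root of unity. So $\alpha,\beta,\gamma$ are pairwise coprime divisors of $M$, and $\alpha\beta\gamma\le M$. Now
$$
\begin{aligned}
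0\ \ge\ 4g+2-M&=M+6-2(\alpha+\beta+\gamma)\\
&=(M-\alpha\beta\gamma)+(\alpha-1)(\beta\gamma-2)+(\beta-2)(\gamma-2).
\end{aligned}
$$
The last three summands are nonnegative, so they all vanish. Thus $M=4g+2$, $\alpha=1$, $\beta=2$ and $\gamma=2g+1$. Equation (2) now says that $Z\,\Pi_D=1-t^{4g+2}$. ∎

## 3. The upper bound

The Lefschetz number of a continuous self-map $f$ of a compact polyhedron $X$ is
$$L(f)=\sum_k(-1)^k\operatorname{tr}\big(f_*\mid H_k(X;\mathbb Q)\big).$$
The **Lefschetz fixed point theorem** says that $f$ has a fixed point if $L(f)\ne0$. The Lefschetz zeta function of $f$ is the formal power series
$$\zeta_f(t)=\exp\sum_{j\ge1}L(f^j)\frac{t^j}{j}.$$

### Closed surfaces

Let $\varphi$ be a homeomorphism of $\Sigma_g$ of sign $\varepsilon$. Let $A$ be its matrix on $H_1(\Sigma_g;\mathbb Z)$, and put $P(t)=\det(I-tA)$. This is an integer polynomial of degree $2g$, and
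$$\zeta_\varphi(t)=\frac{P(t)}{(1-t)(1-\varepsilon t)},\qquad P(t)=\varepsilon^g\,t^{2g}P(\varepsilon/t). \tag{3}$$
The first identity follows from $L(\varphi^j)=1-\operatorname{tr}A^j+\varepsilon^j$. For the second, let $J$ be the matrix of the intersection form, so that $A^{\mathsf T}JA=\varepsilon J$. Then $A^{\mathsf T}$ is conjugate to $\varepsilon A^{-1}$, and taking Pfaffians gives $\det A=\varepsilon^g$. Hence $P(t)=\det(I-\varepsilon tA^{-1})=\varepsilon^gt^{2g}P(\varepsilon/t)$.

**Proposition 3.** *Let $g\ge2$ and let $\varphi$ be as above. Let $D$ be a multiset of positive integers less than $N$, all even if $\varepsilon=-1$. If $\zeta_\varphi\Pi_D\equiv1\pmod{t^N}$, then $D=E$ and $\zeta_\varphi\Pi_D=1-t^N$.*

*Proof.* Case I is Lemma 2. Here $Z=\zeta_\varphi\neq1$ because $\deg P>2$.

Let $\varepsilon=-1$. Then $P\equiv(1-t^2)/\Pi_D\pmod{t^N}$ and $N>2g$, so $P$ is an even polynomial. Put $u=t^2$, write $P(t)=R(u)$, and let $D'$ consist of the halves of the elements of $D$. Then $R$ has degree $g$, and
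$$R(u)=(-1)^gu^gR(1/u),\qquad \zeta_\varphi(t)\,\Pi_D(t)=\frac{R(u)}{1-u}\,\Pi_{D'}(u)\equiv1\pmod{u^{N/2}}.$$

In Case II, $R$ is palindromic and $N/2=4(g/2)+2$. Apply Lemma 2, with $g/2$ in place of $g$, to $Z=R/(1-u)^2$ and the multiset obtained by adding one copy of $1$ to $D'$. The added element makes the coefficient of $u$ in $Z$ positive, so $Z\ne1$. We get $D'=\{2,g+1\}$ and $\zeta_\varphi\Pi_D=1-u^{2g+2}$.

In Case III, $R(1)=0$, and $R/(1-u)$ is a palindromic polynomial of degree $g-1$. Lemma 1 gives $D'=\{c\}$ with $2g-2\le g-1+c\le2g-2$. So $c=g-1$ and $\zeta_\varphi\Pi_D=1-u^{2g-2}$. ∎

### Proof of (a) and of "only if" in (b)

Let $f$ be a homeomorphism of $\Sigma_{g,b}$ of sign $\varepsilon$. It permutes the boundary circles in cycles, of lengths $d_1,d_2,\dots$, with $\sum d_i=b$. Cap each circle with a disc, and extend $f$ radially to a homeomorphism $\varphi$ of $\Sigma_g$.

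The homology $H_*(\Sigma_g,\Sigma_{g,b};\mathbb Q)$ is concentrated in degree two, with the oriented discs as a basis. On it, $\varphi$ acts as $\varepsilon$ times the permutation of the discs. Additivity of traces in the exact sequence of the pair gives
$$L(f^j)=L(\varphi^j)-\varepsilon^j\sum_{i:\ d_i\mid j}d_i.$$
Equivalently,
$$\zeta_f(t)=\zeta_\varphi(t)\prod_i\big(1-(\varepsilon t)^{d_i}\big). \tag{4}$$

Suppose that $m(f)\ge N$. By the Lefschetz theorem, $L(f^j)=0$ for $0<j<N$. Therefore
$$\zeta_f\equiv1+\frac{L(f^N)}{N}\,t^N\pmod{t^{N+1}}. \tag{5}$$
Let $D$ be the multiset of those $d_i$ that are less than $N$. If $\varepsilon=-1$, every $d\in D$ is even. Otherwise $f^d$ would restrict to an orientation-reversing homeomorphism of a boundary circle, and such a map has a fixed point.

By (4) and (5), $\zeta_\varphi\Pi_D\equiv1\pmod{t^N}$. Proposition 3 gives $D=E$ and $\zeta_\varphi\Pi_D=1-t^N$.

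Let $r$ be the number of cycles of length exactly $N$. Since $N$ is even, (4) becomes
$$\zeta_f\equiv(1-t^N)^{r+1}\pmod{t^{N+1}}.$$
Comparing with (5), we get $L(f^N)=-(r+1)N\ne0$. So $m(f)=N$, which proves (a).

Moreover, since $D=E$, the cycles of length less than $N$ contain exactly $s$ boundary circles in total. Hence $b=s$ or $b\ge s+N$. ∎

## 4. The extremal maps

We now prove "if" in (b). Consider the flat cylinder and its isometry
$$C=(\mathbb R/N\mathbb Z)\times[-1,1],\qquad T(x,y)=(x+1,\varepsilon y).$$
The map $T$ has sign $\varepsilon$, and every point of $C$ has least period $N$.

We shall glue boundary segments of $C$ in pairs, compatibly with $T$, to obtain an oriented surface $X$. Its Euler characteristic is that of the graph formed by the image of $\partial C$. We shall also mark a finite $T$-invariant set in this graph, outside which all points of $X$ still have least period $N$.

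Recall the usual orientable gluing of opposite sides of a $(4h+2)$-gon, where $h\ge1$. It produces $2h+1$ edges. It identifies vertex $i$ with vertex $i+2h+2$, so it produces $\gcd(2h+2,4h+2)=2$ vertices. Rotation by one side permutes the edges cyclically, and the half-turn reverses each edge.

**Case I.** Divide the top circle at the integers into $4g+2$ sides, and glue opposite sides in this way. Leave the bottom circle as boundary. Then $\chi(X)=2-(2g+1)$, so $X\cong\Sigma_{g,1}$. Mark the two vertices and the $2g+1$ midpoints of the edges.

**Case II.** Divide the top circle at the even integers and the bottom circle at the odd integers. Each circle then has $2g+2=4(g/2)+2$ sides. Glue opposite sides within each circle. The map $T$ interchanges the two gluings. We have $\chi(X)=4-(2g+2)$, so $X\cong\Sigma_g$. Mark the four vertices and the $2g+2$ midpoints of the edges.

In both of these cases, $T$ permutes the $N/2$ glued edges cyclically and $T^{N/2}$ reverses each one. So every unmarked point has least period $N$.

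**Case III.** Put $p=g-1$, so that $p$ is even and $N=4p$. For each $j\in\mathbb Z/N\mathbb Z$, form an edge $e_j$ by gluing
$$(x,1)\sim\big(x+(-1)^jp,\,-1\big),\qquad x\in[j,j+1].$$
Since $p$ is even, this pairs the top unit segments bijectively with the bottom ones. The gluings are translations, so $X$ is oriented.

The map $T$ sends the two displayed points to $(x+1,-1)$ and $(x+1+(-1)^jp,\,1)$. These are glued in the edge $e_{j+1+(-1)^jp}$, whose index has parity opposite to that of $j$. So $T$ descends to $X$. Its odd powers change the parity of the index of an edge, while $T^2e_j=e_{j+2}$. Hence $T$ permutes the $N$ edges cyclically.

The vertices of $X$ are the classes
$$\{(j,1),\ (j+2p,1),\ (j+p,-1),\ (j-p,-1)\},$$
and there are $2p$ of them. Thus $\chi(X)=2p-4p=2-2g$, and $X\cong\Sigma_g$. Mark the $2g-2$ vertices. Every unmarked point has least period $N$.

**Making $s$ holes.** In each case, delete open metric discs of one small radius about the marked points, all lying in the region $|y|>2/3$. The isometry $T$ permutes these discs. Counting the bottom circle in Case I, the remaining surface is $\Sigma_{g,s}$, and on it $m(T)=N$.

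**Making $s+k$ holes, for any $k\ge N$.** Choose a continuous even function $\rho:[-1,1]\to(0,1]$ with $\rho(y)=N/k$ for $|y|\le1/3$ and $\rho(y)=1$ for $|y|\ge2/3$. Put
$$F(x,y)=(x+\rho(y),\,\varepsilon y).$$
This map agrees with $T$ where $|y|\ge2/3$, so it defines a homeomorphism of $\Sigma_{g,s}$ of sign $\varepsilon$.

In the region $|y|\ge2/3$, every point has least period $N$. In the region $|y|<2/3$, the iterate $F^j$ adds $j\rho(y)$ to the first coordinate, and $0<j\rho(y)<N$ for $0<j<N$. So no point has period less than $N$.

Finally, $F$ is an isometry on $|y|\le1/3$ and permutes the $k$ points $(iN/k,0)$, $0\le i<k$. Delete small open discs of equal radius about these points. The result is a homeomorphism of $\Sigma_{g,s+k}$ with $m(F)=N$. This completes the proof of the Theorem. ∎

## 5. Chas's conjecture on Lefschetz numbers

For a homeomorphism $\varphi$ of $\Sigma_g$, put
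$$\ell_j=\sum_{d\mid j}\mu(j/d)\,L(\varphi^d),$$
where $\mu$ is the Möbius function. The numbers $\ell_j/j$ are the Dold coefficients of $\varphi$ [D]. See [GMM] for a recent study of them when all homological eigenvalues are roots of unity. The following was conjectured in [C, §9.1].

**Corollary.** *For every homeomorphism $\varphi$ of $\Sigma_g$ of sign $\varepsilon$, with $g\ge2$, there is a $j\le N$ with $\ell_j<0$. The number $N$ cannot be lowered.*

*Proof.* Like every series in $1+t\mathbb Z[[t]]$, the series $\zeta_\varphi$ has a unique expansion $\prod_{j\ge1}(1-t^j)^{-k_j}$ with $k_j\in\mathbb Z$. Taking logarithms and using Möbius inversion gives $\ell_j=jk_j$.

Suppose that $k_j\ge0$ for all $j<N$, and let $D$ contain $k_j$ copies of each such $j$. Then $\zeta_\varphi\Pi_D\equiv1\pmod{t^N}$. Proposition 3 gives $k_N=-1$, provided that $D$ has no odd element when $\varepsilon=-1$.

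So let $\varepsilon=-1$, and suppose that $D$ has a least odd element $d$. Then $d$ is the least odd exponent occurring in $\zeta_\varphi$, and hence also in $P=(1-t^2)\zeta_\varphi$. The symmetry in (3) gives $d\le g$.

Write $\zeta_\varphi=\sum z_jt^j$. Since $\zeta_\varphi\equiv1/\Pi_D \pmod{t^N}$, we have $z_j>0$ for every positive multiple $j<N$ of $d$. On the other hand, (3) gives
$$z_j=\frac{P(1)+(-1)^jP(-1)}2=\frac{1+(-1)^{j+g}}2\,P(1)\qquad(j\ge2g-1).$$
For a contradiction, it suffices to find a multiple $j$ of $d$ in $[2g-1,N-1]$ with $j+g$ odd. Any $2d$ consecutive integers contain multiples of $d$ of both parities. The interval contains $2g+5$ integers in Case II and $2g-3$ in Case III. This is at least $2d$, except in Case III with $d=g$, where we take $j=2g$.

For sharpness, cap off any map from Section 4. Section 3 shows that the resulting $\varphi$ has $\zeta_\varphi=(1-t^N)/\Pi_E$, so $\ell_j\ge0$ for all $j<N$. ∎
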